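\documentclass[12pt,reqno]{amsart}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Sharp answers to Reich's fixed point problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a mild regularity assumption, we determine exactly the contraction
functions for which Reich's problem has an affirmative answer. We also prove
that the answer is always affirmative on closed convex subsets of Hilbert
spaces, and that it is negative on the unit ball of $\ell_p$ for every
$p\ne2$. In particular, Lim's theorem on multi-valued nonexpansive mappings
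extends to closed values in Hilbert spaces, but not in all uniformly convex
spaces.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

For a metric space $(X,d)$, the symbols $CB(X)$ and $K(X)$ stand for the
families of its nonempty closed bounded subsets and of its nonempty compact
subsets. We use the Hausdorff distance
$$H(A,B):=\max\Big\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\Big\}$$
for arbitrary nonempty sets. Banach spaces are real, $B_E$ is the closed unit
ball of $E$, and $s^+:=\max\{s,0\}$.

A fixed point of $T:X\to CB(X)$ is a point $x$ with $x\in T(x)$. The mapping
$T$ is \emph{nonexpansive} if $H(T(x),T(y))\le d(x,y)$ for all $x,y$. Given
$\kappa:(0,\infty)\to[0,1)$, we call $T$ a \emph{$\kappa$-contraction} if
$$H(T(x),T(y))\le\kappa(d(x,y))\,d(x,y)\quad\text{whenever }x\ne y,$$
and we call $\kappa$ a \emph{Reich function} if
\begin{equation}\label{RC}
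\limsup_{s\to t^+}\kappa(s)<1\quad\text{for all }t>0.
\end{equation}
Throughout the paper we write
$$\varphi(t):=t\kappa(t),\qquad \varphi(0):=0,\qquad
\omega(t):=\sup_{0<s\le t}(1-\kappa(s)).$$

Our starting point is a theorem of Reich from 1972 and a question he asked two
years later.

\begin{theorem}[\cite{R72}]
If $X$ is complete and $\kappa$ is a Reich function, then every
$\kappa$-contraction $T:X\to K(X)$ has a fixed point.
\end{theorem}

\begin{ques}[\cite{R74}]\label{QR}
Does the same hold for $\kappa$-contractions $T:X\to CB(X)$?
\end{ques}

Most of the known affirmative results restrict $\kappa$ near zero. Mizoguchi and
Takahashi \cite{MT89} required \eqref{RC} also at $t=0$. Daffer, Kaneko and Li
\cite{DKL96} required $\kappa(t)\le1-at^\sigma$ for small $t$, with $a>0$ and
$0<\sigma<1$. Summability conditions were studied by W\c{e}grzyk \cite{W82},
Jachymski \cite{J95} and Semenov \cite{S02}. In 2019, Az\'e and Corvellec
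treated nonincreasing $\kappa$ with $\int_0^1(1-\kappa(t))^{-1}dt<\infty$; see
\cite[Section 1]{N26} for this result and for more history. Recently, Nguyen
showed that the answer to Question \ref{QR} is negative in general.

\begin{theorem}[\cite{N26}]\label{TN}
For $\kappa(t)=1/(1+t)$, there is a $\kappa$-contraction
$T:B_{c_0}\to CB(B_{c_0})$ without fixed points.
\end{theorem}

Theorem \ref{TN} concerns one function and one space. It leaves open for which
functions, and in which spaces, the answer is negative. The second issue is tied
to the theory of nonexpansive mappings. After work of Markin \cite{M68} and Lami
Dozo \cite{LD73}, Lim \cite{L74} proved that every nonexpansive $T:C\to K(C)$
has a fixed point when $C$ is a nonempty closed bounded convex subset of a
uniformly convex space; see also the survey \cite{X00}. We know of no earlier
result deciding whether $K(C)$ can be replaced here by $CB(C)$, even in Hilbert
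space.

In this paper, we prove the following results.
\begin{itemize}
\item Suppose that, near zero, $\varphi$ is nondecreasing or $\kappa\ge1/2$.
Then Question \ref{QR} has an affirmative answer for $\kappa$ if and only if
every positive sequence with $t_{n+1}\le\varphi(t_n)$ is summable
(Theorem \ref{TA}). In particular, the condition of Az\'e and Corvellec is also
necessary for nonincreasing $\kappa$.
\item On closed convex subsets of a Hilbert space the answer is affirmative for
every $\kappa$. If the set is bounded, nonexpansiveness is enough
(Theorem \ref{TB}).
\item On the unit balls of $c_0$, $\ell_p$ and $L_p[0,1]$, $p\ne2$, and for
$\kappa$ bounded away from zero on $(0,2]$, a counterexample exists if and only
if $\int_0^1dt/\omega(t)=\infty$ (Theorem \ref{TC}). This contains
Theorem \ref{TN}.
\end{itemize}

The last two results were suggested by a pursuit game. If $z\in T(x)$ and the
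pursuer $x$ moves, then the evader $z$ can remain in $T(x)$ by moving no faster.
We borrow the idea of dominance regions from Isaacs \cite{I65}, and that of
escape along a polygonal path from Besicovitch's solution of the lion and man
problem \cite{Li53}. The proofs use no game theory. They rely on the following
two classical theorems.

\begin{theorem}[Ekeland \cite{E74}]\label{TE}
Let $M$ be a complete metric space and let $W:M\to\mathbb R$ be continuous and
bounded above. For every $w_0\in M$ and $\delta>0$ there is $w\in M$ such that
$W(w)\ge W(w_0)$ and $W(w')\le W(w)+\delta d(w,w')$ for all $w'\in M$.
\end{theorem}

\begin{theorem}[see Asplund \cite{A68}]\label{TAs}
A continuous convex real function on a Hilbert space is Fr\'echet differentiable
on a dense set.
\end{theorem}

Finally, $\omega$ is positive and nondecreasing, so the integral of $1/\omega$
over $[aq^j,aq^{j-1}]$ is at most $aq^{j-1}/\omega(aq^j)$. Hence, for all $a>0$
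and $q\in(0,1)$,
\begin{equation}\label{Cond}
\int_0^1\frac{dt}{\omega(t)}=\infty\quad\Longrightarrow\quad
\sum_{j\ge0}\frac{q^j}{\omega(aq^j)}=\infty.
\end{equation}

\section{The sharp condition in complete metric spaces}

A \emph{chain} is a sequence $\{t_n\}_{n\ge0}$ of positive numbers with
$t_{n+1}\le\varphi(t_n)$ for all $n$. The next lemma is a form of the usual
successive approximation argument.

\begin{lemma}\label{LOrb}
Let $\kappa$ be a Reich function.
\begin{itemize}
\item[(i)] Every chain decreases to zero.
\item[(ii)] Let $X$ be complete and let $T:X\to CB(X)$ be a $\kappa$-contraction
without fixed points. Then there is a non-Cauchy sequence with
$x_{n+1}\in T(x_n)$ such that, for $t_n=d(x_n,x_{n+1})$, both $\{t_{2n}\}$ and
$\{t_{2n+1}\}$ are chains.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A chain is strictly decreasing. If its limit were positive, then
$\kappa(t_n)\ge t_{n+1}/t_n\to1$, contrary to \eqref{RC}.

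(ii) For each $a>0$, \eqref{RC} and $\kappa(a)<1$ give $\varphi(s)<a$ for all
$s\ge a$ close enough to $a$. Start at any $x_0$. Given $x_n$, put
$f_n=\dist(x_n,T(x_n))>0$. Choose $x_{n+1}\in T(x_n)$ with $t_n$ so close to
$f_n$ that $\varphi(t_n)<f_n$ and, if $n\ge1$, also $t_n<f_{n-1}$. The latter is
possible because $f_n\le\varphi(t_{n-1})<f_{n-1}$. Then
$$0<t_{n+2}<f_{n+1}\le\varphi(t_n).$$
If $\{x_n\}$ converged to some $x$, then
$\dist(x,T(x))\le d(x,x_{n+1})+d(x_n,x)\to0$, and $x$ would be a fixed point.
\end{proof}

\begin{theorem}\label{TA}
Let $\kappa$ be a Reich function. Assume that, on some interval $(0,\tau]$,
either $\varphi$ is nondecreasing or $\kappa\ge1/2$. Then the following
assertions are equivalent.
\begin{itemize}
\item[(i)] Every $\kappa$-contraction $T:X\to CB(X)$ on a nonempty complete
metric space has a fixed point.
\item[(ii)] Every chain is summable.
\end{itemize}
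The implication (ii)$\Rightarrow$(i) holds for every Reich function.
\end{theorem}

\begin{proof}
If (i) fails, the sequence in Lemma \ref{LOrb}(ii) has $\sum t_n=\infty$, so
(ii) fails.

Conversely, let $\{t_n\}$ be a chain with $\sum t_n=\infty$. Discarding finitely
many terms, we assume that $t_0\le\tau$. Let $X$ be the tree of finite words in
the letters $0,1$, in which a word of length $n$ is joined to each of its two
children by an edge of length $t_n$. Let $d$ be the minimum of $t_0$ and the
path metric. Since $\sum t_n=\infty$, the words in a set of diameter less than
$t_0$ have bounded length, so such a set is finite. Thus $X$ is bounded,
discrete and complete. Define
$$T(x)=\{z\in X:\ z\text{ is not a prefix of }x\},$$
where $x$ counts as a prefix of itself. Then $T(x)\in CB(X)$ and $x\notin T(x)$.

Let $x\ne y$, and let $n$ be the length of their longest common prefix. A word
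$z\in T(x)\setminus T(y)$ is a prefix of $y$ of length at least $n+1$. At least
one child of $z$ is not a prefix of $y$, so $\dist(z,T(y))\le t_{n+1}$. By
symmetry,
\begin{equation}\label{Tree}
H(T(x),T(y))\le t_{n+1}.
\end{equation}
It remains to show that $t_{n+1}\le\varphi(s)$ for $s=d(x,y)\in[t_n,t_0]$. If
$\varphi$ is nondecreasing on $(0,\tau]$, then
$\varphi(s)\ge\varphi(t_n)\ge t_{n+1}$. Suppose that $\kappa\ge1/2$ on
$(0,\tau]$. If $s\in\{t_n,t_0\}$, the definition of a chain gives the
inequality. Otherwise $s\ge t_n+t_{n+1}$, and $\varphi(s)\ge s/2\ge t_{n+1}$.
\end{proof}

\begin{corollary}\label{CA}
Let $\kappa$ be a Reich function.
\begin{itemize}
\item[(a)] If $\varphi$ is nondecreasing, then assertion (i) of Theorem \ref{TA}
holds if and only if the iterates of $\varphi$ satisfy
$\sum_n\varphi^n(t)<\infty$ for all $t>0$.
\item[(b)] If $\kappa$ is nonincreasing, then it holds if and only if
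$\int_0^1(1-\kappa(t))^{-1}dt<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Every chain satisfies $t_n\le\varphi^n(t_0)$, and $\{\varphi^n(t)\}$ is
either a chain or eventually zero.

(b) Here $\omega=1-\kappa$. For every chain,
$$t_n\le\frac{t_n-t_{n+1}}{\omega(t_n)}
\le\int_{t_{n+1}}^{t_n}\frac{dt}{\omega(t)},$$
so all chains are summable if the integral is finite. If it is infinite, then
$\kappa\ge1/2$ on some $(0,t_0]$. Consider the chain $t_n=\varphi^n(t_0)$ and
let $a=2^{-j}t_0$. An interval $(t_{n+1},t_n]$ that meets $(a/4,a/2]$ has
$a/4<t_n\le a$, and its length is $t_n\omega(t_n)\le t_n\omega(a)$. These
intervals cover $(a/4,a/2]$. Hence
$$\sum_{a/4<t_n\le a}t_n\ge\frac{a}{4\omega(a)}.$$
Summing over $j\ge0$ counts each $t_n$ at most twice, so $\sum t_n=\infty$ by
\eqref{Cond}.
\end{proof}

For example, if $\kappa$ is nonincreasing and $\kappa(t)=1-t\log^\beta(1/t)$
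near zero, the answer to Question \ref{QR} is affirmative exactly when
$\beta>1$. The function in Theorem \ref{TN} behaves like the case $\beta=0$.

\begin{remark}\label{RReg}
The regularity assumption in Theorem \ref{TA} cannot be omitted. Let
$\varphi(1/j)=1/(j+1)$ for $j\ge1$, and let $\varphi=0$ elsewhere. Then
\eqref{RC} holds and $\{1/(n+1)\}$ is a nonsummable chain. Nevertheless (i)
holds. Otherwise Lemma \ref{LOrb} gives a non-Cauchy sequence with
$x_{n+1}\in T(x_n)$ whose steps tend to zero. There is $j$ such that
$\sup_{m>n}d(x_n,x_m)>1/j$ for every $n$. For large $n$, two consecutive numbers
$d(x_n,x_m)$ and $d(x_n,x_{m+1})$ therefore lie in $(1/(j+1),1/j)$. Then
$x_{m+1}\in T(x_m)=T(x_n)=T(x_{m+1})$, a contradiction.
\end{remark}

\section{An affirmative answer in Hilbert spaces}

We first observe that on a convex domain the function $\kappa$ can always be
replaced by a monotone one.

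\begin{lemma}\label{LSub}
Let $C$ be a convex subset of a normed space. Every $\kappa$-contraction
$T:C\to CB(C)$ is a $(1-\omega/2)$-contraction.
\end{lemma}

\begin{proof}
Let $0<s\le t=\|x-y\|$. Cut the segment $[x,y]$ into $j=\lfloor t/s\rfloor$
pieces of length $s$ and a remainder. Since $js\ge t/2$,
$$H(T(x),T(y))\le js\kappa(s)+(t-js)\le t-\frac t2\,(1-\kappa(s)).$$
Take the infimum over $s$.
\end{proof}

In the next theorem the values of $T$ need be neither compact nor convex.

\begin{theorem}\label{TB}
Let $C$ be a nonempty closed convex subset of a Hilbert space $E$. A mapping
$T:C\to CB(C)$ has a fixed point in each of the following cases.
\begin{itemize}
\item[(i)] $C$ is bounded and $T$ is nonexpansive.
\item[(ii)] $T$ is a $\kappa$-contraction for some $\kappa:(0,\infty)\to[0,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $P:E\to C$ be the metric projection. The mapping $T\circ P$ is
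nonexpansive, so its graph
$$G=\{(x,z)\in E\times E:\ z\in T(Px)\}$$
is closed. Suppose that $T$ has no fixed point. Then $x\ne z$ on $G$, and for
$(x,z)\in G$ we write
$$m=\frac{x+z}2,\qquad\rho=\|z-x\|,\qquad n=\frac{z-x}\rho,\qquad
m^\perp=m-\langle m,n\rangle n.$$

\textbf{\textit{Step 1.}} Define
$$g(a)=\sup_{(x,z)\in G}\langle m-a,n\rangle,\qquad a\in E.$$
We have $\langle m-a,n\rangle=\langle z-a,n\rangle-\rho/2$ and $z\in C$, so $g$
is finite. It is convex and $1$-Lipschitz. By Theorem \ref{TAs} it is Fr\'echet
differentiable at some point. After a translation, we may assume that this point
is $0$. Put $v=-\nabla g(0)$. For $(x,z)\in G$ and $\|a\|=s$,
$$\langle m,n\rangle-\langle a,n\rangle\le g(a)\le g(0)-\langle a,v\rangle+o(s).$$
Hence $s\|v-n\|\le g(0)-\langle m,n\rangle+o(s)$, where the error term does not
depend on $(x,z)$. It follows that, along any sequence in $G$,
\begin{equation}\label{Smu}
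\langle m,n\rangle\to g(0)\quad\Longrightarrow\quad\|n-v\|\to0.
\end{equation}

\textbf{\textit{Step 2.}} For $0<\eta\le1/4$, the function
$$W(x,z)=\langle m,n\rangle-\eta\rho-\frac\eta2\|m\|^2$$
is Fr\'echet differentiable where $x\ne z$, and $W\le g(0)$ on $G$. By Theorem
\ref{TE}, there is a point $(x,z)\in G$, depending on $\eta$, such that
$W(x,z)\ge\sup_GW-\eta$ and
\begin{equation}\label{Eke}
W(x',z')\le W(x,z)+\frac{\eta^2}4\big(\|x'-x\|+\|z'-z\|\big)
\quad\text{for all }(x',z')\in G.
\end{equation}
From now on, $m$, $\rho$, $n$ and $\mu:=\|m^\perp\|$ refer to this point. As
$\eta\to0$, we have $\sup_GW\to g(0)$. Since $\langle m,n\rangle\le g(0)$, this
gives
\begin{equation}\label{Lim}
\langle m,n\rangle\to g(0)\qquad\text{and}\qquad\eta\|m\|^2\to0.
\end{equation}
In particular, we may assume that $\eta\|m\|\le1/2$.

Let $W_x$ and $W_z$ be the partial gradients of $W$ at $(x,z)$, and choose a
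unit vector $e$ with $\langle W_x,e\rangle=\|W_x\|$. For $t>0$ put $x'=x+te$. By
nonexpansiveness, there is $z'$ with $(x',z')\in G$ and $\|z'-z\|\le t+t^2$.
Then
$$W(x',z')-W(x,z)\ge t\|W_x\|-t\|W_z\|-o(t).$$
Comparing with \eqref{Eke} and letting $t\to0$, we obtain
\begin{equation}\label{Grad}
\|W_x\|-\|W_z\|\le\eta^2/2.
\end{equation}

\textbf{\textit{Step 3.}} The gradients of $W$ with respect to the variables $m$
and $z-x$ are
$$A=n-\eta m\qquad\text{and}\qquad B=\frac{m^\perp}\rho-\eta n.$$
Thus $W_x=A/2-B$ and $W_z=A/2+B$. Therefore
$$\|W_x\|^2-\|W_z\|^2=-2\langle A,B\rangle
=2\eta\big(1-\eta\langle m,n\rangle\big)+\frac{2\eta\mu^2}\rho
\ge\eta+\frac{2\eta\mu^2}\rho,$$
while
$$\|W_x\|+\|W_z\|\le\|A\|+2\|B\|\le2+\frac{2\mu}\rho.$$
Together with \eqref{Grad}, these inequalities give
$\eta+2\eta\mu^2/\rho\le\eta^2(1+\mu/\rho)$, that is,
$$(1-\eta)\rho+2\mu^2\le\eta\mu.$$
Hence $\mu\le\eta/2$ and $\rho\le\eta^2$. By \eqref{Smu} and \eqref{Lim},
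$$m=\langle m,n\rangle n+m^\perp\to y:=g(0)v$$
in norm as $\eta\to0$. Since $\rho\to0$, both $x$ and $z$ tend to $y$. As $G$ is
closed, $(y,y)\in G$. This contradiction proves (i).

(ii) Put $k=1-\omega(1)/2<1$. By Lemma \ref{LSub},
$H(T(x),T(y))\le k\|x-y\|+1$ for all $x,y\in C$. Fix $x_0\in C$ and $r>0$ with
$T(x_0)\subset x_0+rB_E$. Let $R=(r+1)/(1-k)$ and $C'=C\cap(x_0+RB_E)$. Then
$T(x)\subset C'$ for all $x\in C'$, and (i) applies to $C'$.
\end{proof}

\begin{remark}
Convexity of the domain is essential. Let $\kappa(t)=1/(1+t)$ and $t_n=1/(n+1)$.
Take unit vectors $h(s)$, $s\in\mathbb R$, with
$\langle h(s),h(s')\rangle=e^{-(s-s')^2}$, for instance translates of a Gaussian
in $L_2(\mathbb R)$. Choose $s_0<s_1<\cdots$ with
$\|h(s_{n+1})-h(s_n)\|=t_n$. Then $s_n\to\infty$. Send a binary word $x$ of
length $n$ to
$$\frac1{\sqrt2}\Big(h(s_n),\ \sum_{j=1}^nt_{j-1}e_{x|j}\Big)
\in L_2(\mathbb R)\oplus\ell_2,$$
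where $x|j$ is the prefix of length $j$ and the vectors $e_w$, indexed by words,
are orthonormal. The image is bounded. It is closed and discrete, because
$\{h(s_n)\}$ has no Cauchy subsequence. A word of length $n$ is at distance
$t_n$ from its children. Distinct words whose longest common prefix has length
$n$ are at distance at least $t_n$. So \eqref{Tree} still holds, and the mapping
in the proof of Theorem \ref{TA} is a fixed-point free $\kappa$-contraction on
this subset of a Hilbert space.
\end{remark}

\section{Counterexamples in Banach spaces}

We call a bounded subset $D$ of a Banach space $E$ \emph{evasive} if there is
$\gamma\in(0,1]$ with the following property: for every $r\in E$, some $d\in D$
satisfies
\begin{equation}\label{Eva}
\|d+r\|\ge\|d\|+\gamma\|r\|.
\end{equation}
Nonzero multiples of $D$ are then evasive with the same constant. This is a
quantitative way of saying that $0$ is a minimal point with respect to $D$ in
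the sense of Beauzamy and Maurey \cite{BM77}. In a Hilbert space, $0$ belongs to
the closed convex hull of every evasive set. The counterexamples come from the
failure of this fact in other spaces.

We need three lemmas. The first turns evasive sets into fixed-point free
mappings.

\begin{lemma}\label{LEv}
Assume that $c:=\inf_{(0,2]}\kappa>0$ and $\int_0^1dt/\omega(t)=\infty$. Let
$D_1,D_2,\dots$ be evasive subsets of $E$, and put
$$\Gamma_j=\conv D_1+\dots+\conv D_{j-1}+[0,1]\cdot\conv D_j.$$
Suppose that
\begin{equation}\label{Esc}
\liminf_{j\to\infty}\dist(x,\Gamma_j)>0\quad\text{for every }x\in E.
\end{equation}
Then, for every $\varepsilon>0$, there is a mapping $S$ from $E$ to the nonempty
closed subsets of $\overline{\bigcup_j\Gamma_j}$ such that
\begin{itemize}
\item[(a)] $x\notin S(x)$ and $\dist(0,S(x))\le\varepsilon$ for all $x\in E$;
\item[(b)] $H(S(x),S(y))\le\min\{\varepsilon,\varphi(t)\}$ whenever
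$\|x-y\|\le t\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{\textit{Step 1: parameters.}} Let $\gamma_j$ be the constant of $D_j$,
and let $R_j>0$ bound the norms of its elements. We split the integers $n\ge0$
into consecutive finite blocks $I_1,I_2,\dots$ and choose numbers $b_n$, $k_n$
and $\lambda_n>0$ such that $b_0=\min\{\varepsilon,c\}$ and, for $n\in I_j$,
\begin{equation}\label{Par}
b_{n+1}=\frac{\gamma_jb_n}2,\quad k_n=1-\omega(b_n/c),\quad
(1-k_n)\lambda_nR_j\le b_{n+1},\quad\sum_{i\in I_j}\lambda_i=1.
\end{equation}
This can be done block by block. Indeed, as long as $j$ is kept fixed, $b_n$ is
geometric. By \eqref{Cond}, the upper bounds
$\gamma_jb_n/(2R_j\omega(b_n/c))$ for $\lambda_n$ then add up to at least $1$
after finitely many steps, and we end the block there. Note that $b_n$ decreases
to $0$ and that $c\le k_n\le k_{n+1}<1$.

\textbf{\textit{Step 2: definition of $S$.}} Put $P_0=\{0\}$ and
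$P_{n+1}=P_n+\lambda_nD_j$ for $n\in I_j$. An \emph{edge of level $n$} is an
oriented segment $e=[u,v]$ with $u\in P_n$ and $v\in u+\lambda_nD_j$. Such an
edge lies in $\Gamma_j$, and
\begin{equation}\label{Len}
(1-k_n)\|u-v\|\le b_{n+1}.
\end{equation}
For $x\in E$ and $z\in e$, set
\begin{align*}
F_e(x,z)&=\|z-v\|+b_{n+1}-k_n\|x-v\|,\\
G_e(x,z)&=\|z-u\|+b_n-k_n\|x-u\|.
\end{align*}
Let $S_0(x)$ be the set of all $z$ that lie on some edge $e$ with
$\min\{F_e(x,z),G_e(x,z)\}\le0$. Let $S(x)$ be the closure of $S_0(x)$.

\textbf{\textit{Step 3: distance estimates.}} Fix $y\in E$ and write
$\Delta(z)=\dist(z,S_0(y))$. We claim that, for every $n$,
\begin{align}
\Delta(u)&\le(b_n-k_n\|y-u\|)^+&&\text{for }u\in P_n,\label{V}\\
\Delta(z)&\le F_e(y,z)^+&&\text{for }z\in e,\ e\text{ of level }n,\label{F}\\
\Delta(z)&\le G_e(y,z)^+&&\text{for }z\in e,\ e\text{ of level }n.\label{G}
\end{align}
By \eqref{Esc}, for all large $n$ every $u\in P_n$ satisfies
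$k_n\|y-u\|\ge b_n$ and so belongs to $S_0(y)$. Thus $S_0(y)\ne\emptyset$, and
\eqref{V} holds for all large $n$. We continue by downward induction.

Assume \eqref{V} at level $n+1$. Let $e=[u,v]$ have level $n$, and let $z\in e$.
If $F_e(y,z)\le0$, then \eqref{F} is clear. Otherwise, move from $z$ towards
$v$, so that $F_e(y,\cdot)$ decreases at unit rate. If $F_e(y,v)\le0$, we reach
$S_0(y)$ within distance $F_e(y,z)$. If $F_e(y,v)>0$, then
$$\Delta(z)\le\|z-v\|+(b_{n+1}-k_{n+1}\|y-v\|)^+
\le\|z-v\|+F_e(y,v)=F_e(y,z).$$
This proves \eqref{F} at level $n$. Next, let $u\in P_n$ with $n\in I_j$. By
\eqref{Eva}, there is an edge $e=[u,v]$ of level $n$ with
$\|v-y\|\ge\|v-u\|+\gamma_j\|u-y\|$. By \eqref{Len} and \eqref{Par},
$$F_e(y,u)\le2b_{n+1}-\gamma_jk_n\|y-u\|=\gamma_j(b_n-k_n\|y-u\|).$$
So \eqref{F} gives \eqref{V} at level $n$, which completes the induction.
Finally, \eqref{G} follows from \eqref{V} in the same way as \eqref{F}, by
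moving from $z$ towards $u$.

\textbf{\textit{Step 4: conclusion.}} Let $z\in S_0(x)$, and let $e=[u,v]$ be an
edge, say of level $n$, that witnesses this. Both $F_e$ and $G_e$ are
$k_n$-Lipschitz in the first variable. Moreover, by the triangle inequality and
\eqref{Len},
$$F_e(y,z)+G_e(y,z)\le(1-k_n)\|u-v\|+b_{n+1}+b_n\le2b_n.$$
Hence \eqref{F} and \eqref{G} give
$$\dist(z,S(y))\le\min\{k_n\|x-y\|,\ b_n\}\le\varepsilon.$$
Let $\|x-y\|\le t\le2$. If $t\le b_n/c$, then $k_nt\le\varphi(t)$ by the
definition of $\omega$. Otherwise $b_n\le ct\le\varphi(t)$. By symmetry, (b)
follows.

Each of the inequalities $F_e(x,z)\le0$ and $G_e(x,z)\le0$ implies
$\|x-z\|\ge b_{n+1}$. By \eqref{Esc}, there are $N$ and $\varrho>0$ such that
all edges of level at least $N$ are at distance at least $\varrho$ from $x$.
Therefore $\dist(x,S(x))\ge\min\{\varrho,b_N\}>0$. Together with \eqref{V} for
$n=0$, this proves (a).
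\end{proof}

In the next two lemmas, $Y\ne\{0\}$ is a Banach space, $1\le p<\infty$, and
$\ell_p(Y)$ is not a Hilbert space in its given norm. For $p=2$, the first part
of the following proof is a known characterization of inner product spaces; see
Chelidze \cite{C01} for a stronger one.

\begin{lemma}\label{LMean}
There is $A>0$ such that, for every $\varepsilon>0$, one can find
$\zeta_0,\zeta_1,\zeta_2\in Y$ with $\|\zeta_i\|\le A$,
$\|\frac13\sum_i\zeta_i\|=1$ and
\begin{equation}\label{Mean}
\frac13\sum_i\|\zeta_i+x\|^p\ge\frac13\sum_i\|\zeta_i\|^p-\varepsilon\|x\|
\quad\text{for all }x\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=\|\cdot\|^p$. Suppose that $0$ minimizes
$\Phi(x)=\frac13\sum_i\phi(\xi_i+x)$ whenever $\xi_0+\xi_1+\xi_2=0$. On a
finite-dimensional subspace, $\phi$ is even and locally Lipschitz. Therefore
$$\nabla\phi(u)+\nabla\phi(v)=\nabla\phi(u+v)\quad\text{for almost all }(u,v).$$
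Integrating in $v$ against a smooth compactly supported probability density, we
see that $\nabla\phi$ agrees almost everywhere with a continuous map. This map
is additive, hence linear. So $\phi$ is a quadratic form on every
finite-dimensional subspace. Then $p=2$ and $Y$ satisfies the parallelogram law,
which is excluded.

Hence there are $\xi_0,\xi_1,\xi_2$ with sum zero and $x_0\in Y$ with
$\Phi(x_0)<\Phi(0)$. The set $\{\Phi\le\Phi(x_0)\}$ is bounded and has positive
distance from $0$. By Theorem \ref{TE} applied to $-\Phi$, for every $\delta>0$
this set contains a point $x_1$ with $\Phi(x_1+x)\ge\Phi(x_1)-\delta\|x\|$ for
all $x$. The vectors $\zeta_i=(\xi_i+x_1)/\|x_1\|$ are bounded independently of
$\delta$, and their mean has norm one. They satisfy \eqref{Mean} with
$\delta\|x_1\|^{1-p}$ in place of $\varepsilon$. Take $\delta$ small.
\end{proof}

\begin{lemma}\label{LBlock}
Let $\delta>0$. There are a unit vector $u\in\ell_p(Y)$ and evasive sets
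$D_1,\dots,D_M\subset\ell_p(Y)$ such that
\begin{equation}\label{LLN}
\Big\|\frac1M\sum_{m=1}^Mt_m(d_m-u)\Big\|\le\delta
\quad\text{for all }d_m\in\conv D_m,\ t_m\in[0,1].
\end{equation}
The support of $u$ can be taken finite and disjoint from any given finite set.
\end{lemma}

\begin{proof}
Let $A$ be as in Lemma \ref{LMean}. Choose positive integers $K$ and $M$ such
that, with $\eta=K^{-1/p}$,
\begin{equation}\label{KM}
(A+1)\eta+3AM^{-1/\max\{p,2\}}\le\delta.
\end{equation}
Take $\zeta_i$, $i\in\mathbb Z_3$, from Lemma \ref{LMean} with
$\varepsilon=1/(2K)$, and put $V^p=\frac13\sum_i\|\zeta_i\|^p$. Let $\Omega$ be
any set of $N=3^MK$ coordinates, identified with
$\mathbb Z_3^M\times\{1,\dots,K\}$. Partition the set of all coordinates into
$J_1,\dots,J_K$ with $J_l\cap\Omega=\mathbb Z_3^M\times\{l\}$. For $1\le m\le M$
and $j\in\mathbb Z_3$, define vectors supported on $\Omega$ by
$$u(a,l)=N^{-1/p}\,\frac{\zeta_0+\zeta_1+\zeta_2}3,\qquad
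v_{m,j}(a,l)=N^{-1/p}\zeta_{a_m+j}.$$
Then $\|u\|=1$. Let $D_m$ consist of all vectors
$$d=v_{m,j}\mathbf1_{J_l^c}+w,$$
where $j\in\mathbb Z_3$, $1\le l\le K$, and $w$ is supported on $J_l$ with
$\|w\|=\eta$. Such a vector satisfies
\begin{equation}\label{Dn}
\|d\|^p=(1-1/K)V^p+\eta^p,\qquad\|d-v_{m,j}\|\le(A+1)\eta.
\end{equation}

We show that $D_m$ is evasive. Let $0<\|r\|\le1$. Choose $J=J_l$ with
$\|r\mathbf1_J\|\ge\eta\|r\|$, and put $w=\eta\,r\mathbf1_J/\|r\mathbf1_J\|$.
Then
$$\|w+r\mathbf1_J\|^p\ge\eta^p(1+\|r\|)^p\ge\eta^p+\|r\|/K.$$
Apply \eqref{Mean} with $x=N^{1/p}r(\alpha)$ at each coordinate
$\alpha\in\Omega\setminus J$. By H\"older's inequality,
\begin{align*}
\frac13\sum_j\|(v_{m,j}+r)\mathbf1_{J^c}\|^p
&\ge(1-1/K)V^p-\varepsilon N^{1/p-1}\sum_{\alpha\in\Omega}\|r(\alpha)\|\\
&\ge(1-1/K)V^p-\frac{\|r\|}{2K}.
\end{align*}
Thus, for some $j$, the vector $d=v_{m,j}\mathbf1_{J^c}+w$ satisfies
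$\|d+r\|^p\ge\|d\|^p+\|r\|/(2K)$. Both norms are at most $A+2$, so the mean
value theorem gives \eqref{Eva} with $\gamma=(2Kp(A+2)^{p-1})^{-1}$. If
$\|r\|>1$, we use the vector $d$ chosen for $r/\|r\|$ and the convexity of
$s\mapsto\|d+sr\|$. The case $r=0$ is trivial.

It remains to prove \eqref{LLN}. By \eqref{Dn}, each $d_m\in\conv D_m$ is within
$(A+1)\eta$ of a convex combination $c_m=\sum_j\mu_{m,j}v_{m,j}$. At the
coordinate $(a,l)$, the vector $\frac1M\sum_mt_m(c_m-u)$ equals
$N^{-1/p}\sum_iZ_i(a)\zeta_i$, where
$$Z_i(a)=\frac1M\sum_{m=1}^Mt_m\Big(\mu_{m,i-a_m}-\frac13\Big).$$
When $a$ is uniformly distributed in $\mathbb Z_3^M$, the terms of this sum are
independent, have mean zero and are bounded by $1$. So $|Z_i|\le1$ and
$\mathbb EZ_i^2\le1/M$. Consequently,
$$\Big\|\frac1M\sum_mt_m(c_m-u)\Big\|\le A\sum_i(\mathbb E|Z_i|^p)^{1/p}
\le3AM^{-1/\max\{p,2\}},$$
and \eqref{LLN} follows from \eqref{KM}.
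\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{TC}
Let $E$ be a Banach space that contains either
\begin{itemize}
\item[(a)] a subspace linearly isometric to $c_0$, or
\item[(b)] a $1$-complemented subspace linearly isometric to $\ell_p(Y)$, where
$1\le p<\infty$, $Y\ne\{0\}$ and $\ell_p(Y)$ is not a Hilbert space.
\end{itemize}
Let $\kappa:(0,\infty)\to[0,1)$ satisfy $\inf_{(0,2]}\kappa>0$. Then every
$\kappa$-contraction $T:B_E\to CB(B_E)$ has a fixed point if and only if
$$\int_0^1\frac{dt}{\omega(t)}<\infty.$$
\end{theorem}

\begin{proof}
If the integral is finite, apply Lemma \ref{LSub} and then Corollary \ref{CA}(b)
to the nonincreasing Reich function $1-\omega/2$. Assume from now on that the
integral is infinite.

\textbf{\textit{Case (a).}} In $\ell_\infty^3$, the set
$$D=\{(1,1,1),\ (-1,1,1),\ (1,-1,1),\ (1,1,-1)\}$$
is evasive with $\gamma=1$. Indeed, given $r$, choose $d$ that agrees in sign
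with $r$ at a coordinate where $|r_i|$ is largest. Take $D_j=D$ for all $j$. The
sum of the coordinates is at least $j-1$ on $\Gamma_j$, so \eqref{Esc} holds.
Let $S_m$ be given by Lemma \ref{LEv} with $\varepsilon=1/m$. Let $\pi$ be the
coordinatewise truncation onto $[-1,1]^3$, and let $T_m(\xi)$ be the closure of
$\pi(S_m(\xi))$. Since $\pi$ is nonexpansive, the compact-valued mapping $T_m$
satisfies $\dist(0,T_m(\xi))\le1/m$ and the estimate in Lemma \ref{LEv}(b). It
has no fixed point in the open cube, because $T_m(\xi)$ and $S_m(\xi)$ have the
same intersection with that cube.

Split $x\in B_{\ell_\infty}$ into consecutive triples $x^{(m)}$, and put
$$U(x)=\{z\in c_0:\ z^{(m)}\in T_m(x^{(m)})\text{ for all }m\ge1\}.$$
(This coordinatewise assembly follows \cite{N26}.) The set $U(x)$ is closed and
contained in $B_{c_0}$. It is nonempty because $\dist(0,T_m(x^{(m)}))\to0$. If
$z\in U(x)$ and $\|x-y\|\le t\le2$, choose $w^{(m)}\in T_m(y^{(m)})$ within
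$\min\{1/m,\varphi(t)\}$ of $z^{(m)}$. Then $w\in c_0$, so $w\in U(y)$. Hence
$H(U(x),U(y))\le\varphi(t)$. A fixed point of $U$ would lie in $c_0$ and satisfy
$\|x^{(m)}\|=1$ for all $m$, which is impossible.

By the Hahn--Banach theorem, the inclusion $c_0\subset\ell_\infty$ extends to an
operator $Q:E\to\ell_\infty$ of norm one. Then $T=U\circ Q$ is a fixed-point
free $\kappa$-contraction from $B_E$ to $CB(B_E)$.

\textbf{\textit{Case (b).}} Apply Lemma \ref{LBlock} with $\delta=2^{-k-3}$ for
$k=1,2,\dots$. We obtain disjointly supported unit vectors $u_k$ and evasive
sets $D^k_1,\dots,D^k_{M_k}$. In the list
$$u_1,\ u_2,\ -u_1,\ u_3,\ -u_2,\ u_4,\ -u_3,\ \dots$$
replace each entry $\pm u_k$ by the sets
$\pm M_k^{-1}D^k_1,\dots,\pm M_k^{-1}D^k_{M_k}$. This gives a sequence
$D_1,D_2,\dots$ of evasive sets. The partial sums of the list are the vertices
of the polygonal path
$$0,\ u_1,\ u_1+u_2,\ u_2,\ u_2+u_3,\ u_3,\ \dots.$$
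By \eqref{LLN}, every point of $\Gamma_j$ is within $2\sum_k2^{-k-3}=1/4$ of the
side of this path that corresponds to $D_j$. In particular, it has norm at most
$9/4$. On each side after the first, some $u_k$ has constant coefficient $1$,
and $k\to\infty$ as $j\to\infty$. The restriction of any point of $\Gamma_j$ to
the support of that $u_k$ has norm at least $3/4$. The restrictions of a fixed
$x\in\ell_p(Y)$ to these supports tend to zero. So \eqref{Esc} holds.

After dividing all the sets by $3$, Lemma \ref{LEv} gives a mapping $S$ whose
values lie in the unit ball of $\ell_p(Y)$. Let $Q$ be a projection of norm one
from $E$ onto $\ell_p(Y)$. Then $T=S\circ Q$ is a fixed-point free
$\kappa$-contraction from $B_E$ to $CB(B_E)$.
\end{proof}

Theorem \ref{TC} applies to $c_0$, to $C[0,1]$, and to $\ell_p$ and $L_p[0,1]$
for all $p\in[1,\infty]$ with $p\ne2$. Combining Theorem \ref{TB} with Theorem
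\ref{TC} for $\kappa(t)=1/(1+t)$, we obtain the following characterization.

\begin{corollary}\label{CC}
Let $Y\ne\{0\}$ be a Banach space, let $1\le p\le\infty$ and let $E=\ell_p(Y)$.
The following assertions are equivalent.
\begin{itemize}
\item[(i)] Question \ref{QR} has an affirmative answer for $X=B_E$.
\item[(ii)] Every nonexpansive mapping $T:B_E\to CB(B_E)$ has a fixed point.
\item[(iii)] $p=2$ and $Y$ is a Hilbert space.
\end{itemize}
\end{corollary}

\begin{remark}
Taking $Y=\mathbb R$ and $1<p<\infty$, $p\ne2$, we see that compact values
cannot be replaced by closed bounded values in Lim's theorem. Taking $p=2$ and a
non-Euclidean plane $Y$ close to the Euclidean one, we see that Theorem \ref{TB}
fails for equivalent norms on $\ell_2$ arbitrarily close to the usual norm.
\end{remark}

\begin{remark}
Three matters are not settled here. We have no exact criterion in general metric
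spaces for irregular functions such as the one in Remark \ref{RReg}. We do not
classify all Banach spaces that satisfy assertion (i) of Corollary \ref{CC}.
Finally, our counterexamples are not convex-valued, and we do not know whether
convex-valued ones exist outside Hilbert spaces.
\end{remark}

\end{document}
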